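# Flatness implies smoothness for the porous medium equation: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kienzler, Koch and Vázquez proved that a solution of the porous medium equation trapped between two nearby travelling waves has a smooth free boundary, and that its pressure is smooth up to that boundary. We give a short proof of the full theorem, including the linear dependence of all estimates on the flatness. The only PDE results we quote are the comparison principle and interior regularity for uniformly parabolic equations. One compactness argument gives every order of regularity.

## 1. Introduction

Let $n\ge1$ and $m>1$, and put $\kappa=m-1$, $b=1/\kappa$. In terms of the pressure $v=\rho^{m-1}$, the porous medium equation $\partial_t\rho=\frac{m-1}{m}\Delta\rho^m$ reads
$$
\mathcal Mv:=\partial_t(v^b)-\tfrac1{b+1}\Delta(v^{b+1})=0 .
$$
A *solution* is a continuous $v\ge0$ with $\mathcal Mv=0$ in distributions. Subsolutions and supersolutions are defined by $\mathcal Mv\le0$ and $\mathcal Mv\ge0$. The *free boundary* $\Gamma$ consists of the zeros of $v$ that lie in the closure of $\{v>0\}$.

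We write $X=(t,x)=(t,x',x_n)$, $Q_r(X)=(t-r,t]\times B_r(x)$ and $Q_r=Q_r(0)$. The operators $\nabla$ and $\Delta$ act in space, and $D$ acts in space and time. Let
$$\ell(X)=x_n+t .$$
A solution in $Q_1$ is *$\delta$-flat* if $(\ell-\delta)_+\le v\le(\ell+\delta)_+$ in $Q_1$.

**Theorem** (Kienzler–Koch–Vázquez [KKV, Theorem 1]). *There is $\delta_0(n,m)>0$ such that every $\delta$-flat solution with $0<\delta\le\delta_0$ satisfies*
$$
|D^j(v-\ell)|\le C_j\,\delta\quad\text{in }\overline{Q_{1/2}}\cap\{v>0\},\qquad j\ge1, \tag{1}
$$
*with $C_j=C(j,n,m)$. In $Q_{1/2}$, the level sets $\{v=s\}$ for $s>0$, and the free boundary for $s=0$, are graphs $x_n=h(t,x',s)$. The function $h$ is smooth up to $s=0$, and the derivatives of order $j$ of $h-(s-t)$ are bounded by $C_j\delta$. The pressure is smooth up to the free boundary.*

### Earlier work

For nondegenerate initial data and large times, the free boundary was shown to be Lipschitz in [CVW], $C^{1,\alpha}$ in [CW], and smooth by Koch [Ko]. Daskalopoulos and Hamilton [DH] proved short-time smoothness for regular nondegenerate data. In [KKV] the theorem above is applied to remove the nondegeneracy assumption for large times. We do not revisit that application.

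The proof in [KKV] uses the von Mises (hodograph) transform, Kienzler's global stability theorem [Ki], Gaussian bounds for degenerate equations with measurable coefficients, and a bootstrap based on degenerate Calderón–Zygmund estimates. I know of no other proof. Liu, Wang and Zhou [LWZ] recently proved the local cone conjecture of [KKV]. Their theorem assumes monotonicity in a cone of directions instead of flatness, and its proof concludes with Koch's smoothness criterion.

### What is new

The contribution of this paper is the proof. It uses none of the tools just listed, no Harnack inequality at the free boundary, and no Schauder theory for degenerate equations. It rests on three observations.

1. Compactness is needed only away from the free boundary. The boundary condition for the linearized equation is inherited from the distributional form of the equation.
2. A quadratic barrier then carries the information across the thin layer that contains the free boundary.
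3. The same argument works when the travelling wave is replaced by a polynomial of any degree that almost solves the equation. Higher regularity therefore needs no separate theory.

The general scheme of compactness, linearization and iteration comes from Caffarelli [C], Savin [S] and De Silva [D]. For iteration with approximate polynomial solutions of high degree, see De Silva and Savin [DS]. For comparison with smooth pressures, see [CV]. Regularity theory for the linear operator of Section 3 is well developed [DH, Ko, Ki], and normal derivatives are recovered from an ODE in [KKV] as well. We prove the little that we need directly.

## 2. Preliminaries

All constants may depend on $n$ and $m$. We quote two classical facts.

**(F1) Interior regularity** [LSU, Chapters III–V]. A solution is smooth where it is positive. If $1\le v\le\Lambda$ in $Q_1$, then $|D^jv|\le C(j,\Lambda)$ in $Q_{1/2}$. We also use the interior Schauder estimates for linear, uniformly parabolic equations with smooth coefficients.

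**(F2) Comparison** [V, Chapters 5–6; DK, Chapter 1]. Let $G\subset\mathbb R^n$ be a smooth bounded open set. Let $v_1$ be a subsolution and $v_2$ a supersolution in $(t_1,t_2)\times G$, both continuous on the closure. If $v_1\le v_2$ on the parabolic boundary, then $v_1\le v_2$ throughout.

We use (F2) in the following form.

**Lemma 1.** *Let $v_1$ be a subsolution and $v_2$ a supersolution in a relatively open subset $\Omega$ of $\{t\le0\}$. If $\{v_1>v_2\}$ has compact closure $E$ in $\Omega$, then it is empty.*

*Proof.* Otherwise let $t_*$ be the earliest time in $E$. Choose a smooth bounded open set $G$ that contains the $t_*$-slice of $E$ and satisfies $\{t_*\}\times\overline G\subset\Omega$. For small $\tau>0$, the cylinder $[t_*-\tau,\min(t_*+\tau,0)]\times\overline G$ lies in $\Omega$, and its parabolic boundary misses $E$. By (F2), $v_1\le v_2$ in this cylinder. But the cylinder is a relative neighbourhood of a point of $E$, a contradiction. ∎

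Where $v>0$, the equation is $\mathcal N(v)=0$, with
$$\mathcal N(P)=P_t-\kappa P\Delta P-|\nabla P|^2 .$$
Suppose that $P$ is smooth and $\partial_nP>0$. Then $P_+^{b-1}:=P^{b-1}\mathbf 1_{\{P>0\}}$ is locally integrable, and the chain rule gives
$$
\mathcal M(P_+)=b\,P_+^{b-1}\,\mathcal N(P)\quad\text{in distributions.}\tag{2}
$$
So $P_+$ is a supersolution if $\mathcal N(P)\ge0$, and a subsolution if $\mathcal N(P)\le0$.

The linearization of $\mathcal N$ at $\ell$ is
$$Lw=w_t-\kappa\ell\,\Delta w-2\partial_nw .$$
Both barriers in this paper come from the identity $L\ell=-1$.

For a polynomial $P$ in $(t,x)$, let $\|P\|$ be the sum of the absolute values of its coefficients. Then $|P|\le\|P\|$ in $Q_1$.

**Definition.** A polynomial $P$ is an *$\varepsilon$-approximation* of $v$ in $Q_r(X)$ if
$$
(P-\varepsilon r)_+\le v\le(P+\varepsilon r)_+\quad\text{and}\quad|\mathcal N(P)|\le\varepsilon\qquad\text{in }Q_r(X).
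$$

This notion and the equation are invariant under the rescaling $v\mapsto r^{-1}v(X+r\,\cdot)$. An $\varepsilon$-approximation satisfies $|v-P|\le\varepsilon r$ on the closure of $\{v>0\}$ in $Q_r(X)$. It is also an $(\varepsilon r/r')$-approximation in any subcylinder of radius $r'$. Flatness says that $\ell$ is a $\delta$-approximation in $Q_1$.

**Lemma 2.** *Let $P$, of degree at most $k$, be an $\varepsilon$-approximation of a solution $v$ in $Q_r(X)$. If $r\le v\le\Lambda r$ there, then*
$$|D^j(v-P)(X)|\le C(j,k,\Lambda)\,\varepsilon\,r^{1-j},\qquad j\ge0 .$$

*Proof.* Rescale to $Q_1$. Then $|v-P|\le\varepsilon$, so $\|P\|\le C(\Lambda+\varepsilon)$. If $\varepsilon\ge1$, the claim follows at once from (F1). If $\varepsilon<1$, note that $w=v-P$ solves
$$w_t=\kappa v\Delta w+\nabla(v+P)\cdot\nabla w+\kappa(\Delta P)\,w-\mathcal N(P).$$
By (F1), all derivatives of the coefficients are bounded in $Q_{1/2}$. Since $\mathcal N(P)$ is a polynomial of degree at most $2k$, all its derivatives are $O(\varepsilon)$. The Schauder estimates give the claim. ∎

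## 3. The linearized equation

Put $y=\ell(X)$ and
$$H_R=\{-R<t\le0,\ |x'|<R,\ 0<y<R\}.$$

**Lemma 3.** *Let $u,f\in C^\infty(H_R)$ satisfy $|D^ju|\le A_jy^{-j}$ and $|D^jf|\le A_j$ for all $j\ge0$, where $A_j>0$. Suppose that*
$$
\int_{H_R}y^{b-1}\big[u\,(\phi_t+\kappa y\Delta\phi)+f\phi\big]\,dX=0 \tag{3}
$$
*for all $\phi\in C_c^\infty(\{-R<t<0,\ |x'|<R,\ |y|<R\})$. Then $Lu=f$, and every derivative of $u$ is bounded in $H_{R/16}$. The bound depends only on the order of the derivative, on $R$, and on the sequence $(A_j)$.*

The test functions need not vanish on $\{y=0\}$. This is the boundary condition.

*Proof.* Test functions supported in $\{y>0\}$ give $Lu=f$. By scaling we take $R=1$. In the rest of this proof we use the coordinates $(z,y)$, where $z=(t,x')$. This changes the $A_j$ only by constant factors. In these coordinates
$$L=\partial_t-\kappa y\Delta-\partial_y,$$
and $\phi_t$ in (3) becomes $\phi_t+\phi_y$.

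Replace $u$ by $\int u(\zeta,y)\psi(\zeta-z)\,d\zeta$, and likewise $f$. Here $\psi$ is a nonnegative mollifier supported close to the origin and in negative times. In $H_{3/4}$, the new functions satisfy $Lu=f$ and the same bounds. In addition, every $\partial_z^\alpha u$ is now bounded. It suffices to prove estimates that do not depend on $\psi$.

*Step 1: tangential derivatives control all derivatives.* Let
$$g=u_t-\kappa y\Delta_{x'}u-f .$$
Test the original identity (3) with $\psi(\cdot-z)\chi(y)$, where $\chi=1$ near $0$. Since $y^{b-1}(\chi'+\kappa y\chi'')=\kappa(y^b\chi')'$, integration by parts gives
$$-\kappa\int_0^\infty y^b\,u_y\,\chi'\,dy=\int_0^\infty y^{b-1}g\,\chi\,dy .$$
Let $\chi|_{[0,\infty)}$ tend to the indicator function of an interval $[0,y]$. We obtain
$$
u_y(z,y)=b\int_0^1s^{b-1}g(z,sy)\,ds. \tag{4}
$$
The function $g$ contains no $y$-derivative of $u$. Differentiating (4), we can therefore bound $\partial_z^\alpha\partial_y^{i+1}u$ in terms of $f$ and derivatives of $u$ of order at most $i$ in $y$.

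By induction on $i$, bounds for all $\partial_z^\alpha u$ in a box $H_{R'}$, $R'\le\frac34$, give bounds for all derivatives in the same box. In particular, the mollified $u$ is smooth up to $y=0$.

*Step 2: bounds for tangential derivatives.* Let $w=\pm\partial_z^\alpha u$ with $|\alpha|=j\ge1$. Then $|Lw|\le A_j$ and $|w|\le A_jy^{-j}$. For $0<\theta\le\frac14$, set
$$d=\tfrac18+t-|x'|^2+2y,\qquad S=\{t\le0,\ d>0,\ 0\le y\le\theta d\}.$$
In $S$ we have $d\le\frac18+\frac d2$. Hence $d\le\frac14$, $y\le\frac1{16}$ and $|t|+|x'|^2\le\frac14$. Thus $S\subset\overline{H_{1/2}}$, and $|\nabla d|^2\le5$ in $S$. If $\theta=\theta(j,n,m)$ is small, then
$$
L(d^{-j})=j\,d^{-j-1}\Big[1-2(n-1)\kappa y-(j+1)\kappa|\nabla d|^2\,\frac yd\Big]\ge1\quad\text{in }S .
$$

Let $M=2A_j\theta^{-j}$ and $Z=w-Md^{-j}$. Then $LZ<0$ in $S$, and $Z\le0$ wherever $y\ge\theta d>0$. Since $Z\to-\infty$ as $d\to0$, it attains its maximum over $S$.

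At a maximum point with $y<\theta d$, we would have $Z_t\ge0$, $Z_y\le0$ and $y\Delta Z\le0$, also when $t=0$ or $y=0$. This gives $LZ\ge0$, which is impossible. So the maximum lies on $\{y=\theta d\}$, and $Z\le0$ in $S$.

In $H_{1/16}$ we have $d>\frac1{32}$, and hence $|w|\le32^jM$. This bound does not depend on $\psi$, and Step 1 finishes the proof. ∎

## 4. Improvement of approximation

**Proposition 4.** *For each $k\ge1$ there are $r,\eta\in(0,1)$ and $C$ with the following property. Let $P$, of degree at most $k$, be an $\varepsilon$-approximation of a solution $v$ in $Q_1$, with $0<\varepsilon\le\eta$ and $\|P-\ell\|\le\eta$. Then $v$ has an $r^{k-1/2}\varepsilon$-approximation $P'$ in $Q_r$, of degree at most $k$, with $\|P'-P\|\le C\varepsilon$.*

*Proof.* Fix $r\le\frac1{200}$, and let $(v_i,P_i,\varepsilon_i)$ be any sequence satisfying the hypotheses with $\eta=1/i$. We shall find, along a subsequence, $Cr^k\varepsilon_i$-approximations $P_i'$ in $Q_r$ with $\|P_i'-P_i\|\le C\varepsilon_i$. Here and below, $C$ depends neither on $r$ nor on the sequence. If $r$ is chosen with $Cr^{1/2}\le1$, the proposition follows by contradiction.

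*Step 1: the limit away from the free boundary.* Put
$$u_i=\frac{v_i-P_i}{\varepsilon_i},\qquad f_i=-\frac{\mathcal N(P_i)}{\varepsilon_i}.$$
The $f_i$ are polynomials of degree at most $2k$, bounded by $1$ in $Q_1$. We may assume that they converge to a polynomial $f$.

We have $|v_i-\ell_+|\le2/i$. So if $X\in Q_{1/2}$ and $y=\ell(X)\ge8/i$, then $y/2\le v_i\le2y$ in $Q_{y/8}(X)$. In that cylinder $P_i$ is an $(8\varepsilon_i/y)$-approximation. Lemma 2 gives
$$|D^ju_i(X)|\le C_j\,y^{-j},\qquad j\ge0 .$$
Along a subsequence, $u_i\to u$ with all derivatives, uniformly on $Q_{1/2}\cap\{\ell\ge\sigma\}$ for every $\sigma>0$. The limit satisfies the same bounds.

*Step 2: the boundary condition.* For large $i$ we have $\partial_nP_i\ge\frac12$ in $Q_1$. Subtract (2) from $\mathcal Mv_i=0$. For any test function $\phi$ supported in the interior of $Q_{1/2}$, this gives
$$
\int\Big[\frac{v_i^b-(P_i)_+^b}{b\,\varepsilon_i}\,\phi_t+\frac{v_i^{b+1}-(P_i)_+^{b+1}}{b(b+1)\,\varepsilon_i}\,\Delta\phi+(P_i)_+^{b-1}f_i\,\phi\Big]\,dX=0 .
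$$
Fix $\sigma\in(0,1)$, and let $i\ge2/\sigma$. On $\{\ell\le-\sigma\}$ the integrand vanishes. On $\{\ell\ge\sigma\}$ it converges uniformly to the integrand of (3).

In the layer $\{|\ell|<\sigma\}$, use $s=P_i$ as the variable on each line in the direction $e_n$. For any $\beta>0$,
$$
\int_{|\ell|<\sigma}\big|v_i^\beta-(P_i)_+^\beta\big|\,dx_n\le2\int_{-\infty}^{2\sigma}\big[(s+\varepsilon_i)_+^\beta-(s-\varepsilon_i)_+^\beta\big]\,ds\le4\varepsilon_i(3\sigma)^\beta .
$$
In the same way, $\int_{|\ell|<\sigma}(P_i)_+^{b-1}\,dx_n\le C\sigma^b$. So the layer contributes $O(\sigma^b)$, uniformly in $i$. Letting $i\to\infty$ and then $\sigma\to0$ proves (3) with $R=\frac16$.

*Step 3: the new polynomial.* By Lemma 3, $Lu=f$, and $u$ is smooth on the closure of the convex set $H_{1/96}$, with bounds independent of the sequence. Note that $H_{1/96}$ contains $\overline{Q_{2r}}\cap\{\ell>0\}$.

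Let $p$ be the Taylor polynomial of $u$ of degree $k$ at $0$, and set
$$P_i'=P_i+\varepsilon_ip .$$
Then $\|p\|\le C$ and
$$
|u-p|\le\omega:=Cr^{k+1}\quad\text{in }\overline{Q_{2r}}\cap\{\ell>0\}. \tag{5}
$$
Also, $Lp-f=L(p-u)=O(|X|^k)$ in $H_{1/96}$. So the polynomial $Lp-f$ has no terms of degree less than $k$. Its coefficients are bounded by $C$, and hence $|Lp-f|\le Cr^k$ in all of $Q_r$.

Since $P_i\to\ell$ and $\varepsilon_i\to0$, expanding the quadratic operator $\mathcal N$ gives
$$
\varepsilon_i^{-1}\mathcal N(P_i'+\varepsilon_iq)\longrightarrow Lp-f+Lq . \tag{6}
$$
The convergence is uniform in $Q_1$, and uniform over polynomials $q$ of bounded degree and norm. Taking $q=0$ shows that $|\mathcal N(P_i')|\le Cr^k\varepsilon_i$ in $Q_r$ for large $i$.

*Step 4: crossing the layer.* It remains to prove that, for large $i$,
$$
(P_i'-4\omega\varepsilon_i)_+\le v_i\le(P_i'+4\omega\varepsilon_i)_+\quad\text{at every }X_0\in Q_r. \tag{7}
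$$
Consider the polynomials
$$q(X)=A|X-X_0|^2+K\big(\sigma-\ell(X)\big)+2\omega,\qquad W^\pm=P_i'\pm\varepsilon_iq .$$
Choose the constants, independently of $X_0$ and $i$, in this order:

- Take $A$ with $Ar^2>1+\|p\|$.
- Take $K>0$ so large that $Lq\ge1+|Lp-f|$ in $Q_1$. This is possible because $L\ell=-1$.
- Take $\sigma=\omega/K$.

From now on $i$ is large, independently of $X_0$. If $\ell(X_0)\ge\sigma$, then (7) follows from (5) and Step 1. If $\ell(X_0)\le-\sigma$, all three terms of (7) vanish. So assume that $X_0$ lies in
$$\Omega=Q_{2r}\cap\{|\ell|<\sigma\}.$$

By (6), $\pm\mathcal N(W^\pm)>0$ in $Q_1$. Also $\partial_nW^\pm>0$ there. By (2), $(W^+)_+$ is a supersolution and $(W^-)_+$ is a subsolution. We claim that
$$
(W^-)_+\le v_i\le(W^+)_+ \tag{8}
$$
holds near every point $X$ of the boundary of $\Omega$ relative to $\{t\le0\}$. There are three cases.

- If $X$ is on the parabolic boundary of $Q_{2r}$, then $|X-X_0|\ge r$, so $q>1+|p|$ at $X$. Near $X$ we therefore have $W^+\ge P_i+\varepsilon_i$ and $W^-\le P_i-\varepsilon_i$.
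- If $\ell(X)=\sigma$, then $|u_i-p|<2\omega\le q$ at $X$, by (5) and Step 1. So $W^-<v_i<W^+$ near $X$.
- If $\ell(X)=-\sigma$, all three terms of (8) vanish near $X$.

By Lemma 1, (8) holds throughout $\Omega$. Since $q(X_0)\le2K\sigma+2\omega=4\omega$, this proves (7). ∎

## 5. Expansions at a free boundary point

**Proposition 5.** *There is $\delta_1(n,m)>0$ with the following property. Let $v$ be $\delta$-flat with $0<\delta\le\delta_1$, and let $0\in\Gamma$. Then, for every $k\ge1$ and $s\in(0,1]$, $v$ has a $C_k\delta s^{k-1/2}$-approximation $P$ in $Q_s$, of degree at most $k$, with $\|P-\ell\|\le C_k\delta$.*

*Proof.* *Step 1: the claim for fixed $k$, when $\delta$ is below a threshold $\delta_k\le1$.* Take $r$ and $\eta$ from Proposition 4, and put $s_i=r^i$ and $\varepsilon_i=\delta s_i^{k-1/2}$. Starting from $P_0=\ell$, we construct $\varepsilon_i$-approximations $P_i$ in $Q_{s_i}$, of degree at most $k$, such that
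$$
\big\|s_i^{-1}(P_{i+1}-P_i)(s_i\,\cdot)\big\|\le C\varepsilon_i. \tag{9}
$$
Note that (9) implies $\|P_{i+1}-P_i\|\le C\varepsilon_is_i^{1-k}=C\delta s_i^{1/2}$, which is summable.

Suppose that $P_0,\dots,P_i$ have been found. Then $\|P_i-\ell\|\le C\delta$, with $C$ independent of $i$. Let $\tilde P=s_i^{-1}P_i(s_i\,\cdot)$. The nonconstant coefficients of $\tilde P-\ell$ are no larger in absolute value than those of $P_i-\ell$. Since $0\in\Gamma$, we also have $|\tilde P(0)|\le\varepsilon_i$. Hence $\|\tilde P-\ell\|\le C\delta\le\eta$ and $\varepsilon_i\le\eta$, provided $\delta_k$ is small. Proposition 4, applied to $s_i^{-1}v(s_i\,\cdot)$ and $\tilde P$, gives $P_{i+1}$.

For $s_{i+1}<s\le s_i$, the polynomial $P=P_i$ has the required properties.

*Step 2: the threshold $\delta_1$ works for every $k$.* Let $\delta\le\delta_1$, and apply Step 1 with degree one. By (9), the $P_i$ converge to an affine function $\lambda$ with
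$$\|\lambda-\ell\|\le C\delta,\qquad|\lambda-P_i|\le C\varepsilon_is_i\ \text{ in }Q_{s_i}.$$
In the limit, $\lambda(0)=0$ and the constant $\mathcal N(\lambda)$ vanishes. Therefore
$$\lambda=c\,a\cdot x+c^2t,\qquad|a|=1,$$
and $\lambda$ is a $C\delta s^{1/2}$-approximation in $Q_s$ for every $s\le1$. After decreasing $\delta_1$, we have $\frac12\le c\le2$.

Choose an orthogonal matrix $O$ with $Oe_n=a$. For $0<\tau\le\frac12$, let
$$\Phi(t,x)=(\tau t,\ c\tau Ox),\qquad\tilde v=(c^2\tau)^{-1}\,v\circ\Phi .$$
This transformation preserves solutions, sends $\lambda$ to $\ell$, and multiplies $\mathcal N$ by $c^{-2}$. Moreover, $Q_{\tau s/2}\subset\Phi(Q_s)\subset Q_{2\tau s}$. So $\tilde v$ is $C\tau^{1/2}\delta$-flat, with $C=C(n,m)$.

Given $k$, fix $\tau$ with $C\tau^{1/2}\le\delta_k$. Then Step 1 applies to $\tilde v$ with degree $k$. For $s\le\tau/2$, let $\tilde P$ be the resulting polynomial at scale $2s/\tau$, and put $P=c^2\tau\,\tilde P\circ\Phi^{-1}$. Then $\|P-\lambda\|\le C_k\delta$, and $P$ is a $C_k\delta s^{k-1/2}$-approximation of $v$ in $Q_s$. For $s>\tau/2$, take $P=\ell$. ∎

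## 6. Proof of the theorem

Let $\delta_0\le\min(\delta_1/16,\,1/200)$. We shall decrease it twice more, depending only on $n$ and $m$.

**The estimates.** We prove (1) at every $X\in Q_{4/5}$ with $v(X)>0$.

If $\ell(X)\ge\frac1{50}$, then $\frac1{200}\le v\le2$ in $Q_{1/200}(X)$. Lemma 2 with $P=\ell$ gives (1).

If $\ell(X)<\frac1{50}$, move from $X$ in the direction $-e_n$ to the first zero $X_0$ of $v$. By flatness, $|X-X_0|\le\frac1{40}$ and $|\ell(X_0)|\le\delta$. So
$$\hat v(Y)=8\,v(X_0+Y/8)$$
is a $16\delta$-flat solution with $0$ on its free boundary. The point $X$ corresponds to $\hat X=(0,se_n)$ with $0<s\le\frac15$.

Apply Proposition 5 to $\hat v$ at scale $2s$, first with $k=1$. The resulting affine function has value $O(\delta s)$ at $0$, and its derivative is within $C\delta$ of $D\ell$. Hence $|\hat v-\ell_+|\le C\delta s\le s/4$ in $Q_{2s}$, if $\delta_0$ is small. It follows that
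$$s/2\le\hat v\le2s\quad\text{in }Q_{s/8}(\hat X)\subset Q_{2s}.$$

Now take $k=j$. The resulting polynomial $P$ is a $C_j\delta s^{j-1/2}$-approximation in $Q_{s/8}(\hat X)$. By Lemma 2,
$$
|D^j(\hat v-\ell)(\hat X)|\le|D^j(\hat v-P)(\hat X)|+C_j\|P-\ell\|\le C_j\delta s^{1/2}+C_j\delta .
$$
This proves (1) in $Q_{4/5}\cap\{v>0\}$.

**The level sets.** Decrease $\delta_0$ so that $\frac12\le\partial_nv\le2$ in $Q_{4/5}\cap\{v>0\}$. On each line in $Q_{4/5}$ in the direction $e_n$, the function $v$ is then strictly increasing once it is positive. Consider the convex set
$$U=\{(t,x',s):\ s>0,\ (t,x',s-t)\in Q_{3/4}\}.$$
For $(t,x',s)\in U$, flatness and monotonicity give a unique point $(t,x',h)\in Q_{4/5}$ at which $v=s$, and $|h-(s-t)|\le\delta$. By (1) and the implicit function theorem, $h$ is smooth in $U$, with uniformly bounded derivatives of each order. Differentiating the identity
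$$h-(s-t)=-(v-\ell)(t,x',h)$$
and using (1) again, we see that the derivatives of order $j$ of $h-(s-t)$ are bounded by $C_j\delta$. In particular, $h$ extends smoothly to $s=0$. Also $\partial_sh=1/\partial_nv\ge\frac12$.

Let $(t,x)\in\overline{Q_{1/2}}$. Then $(t,x',-t)\in Q_{3/4}$, so $h(t,x',s)$ is defined for all small $s\ge0$.

- If $v(t,x)=s>0$, then $(t,x',s)\in U$ by flatness, and $x_n=h(t,x',s)>h(t,x',0)$.
- If $v(t,x)=0$, then $x_n<h(t,x',s)$ for all small $s>0$, so $x_n\le h(t,x',0)$.

Thus in $Q_{1/2}$ the positivity set is $\{x_n>h(t,x',0)\}$, and $\Gamma$ is the graph of $h(\cdot,\cdot,0)$. Finally, $v$ is the inverse of $h$ with respect to the last variable, so it is smooth up to $\Gamma$. ∎
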